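\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\vecf}{\operatorname{vec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\renewcommand{\tilde}{\widetilde}

\title{Identifying Dynamic Factor Models for Matrix-Valued Time Series without Triangular Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what the distribution of the data identifies in a matrix dynamic factor model of fixed size, with independent autoregressive factors, a Kronecker idiosyncratic covariance and a common volatility process. Let the panel be $n\times k$ and the factor matrix $p_1\times p_2$, with $p_1<n$ and $p_2<k$. Unless $(p_1,p_2)=(n-1,k-1)$, all parameters are identified, up to the ordering and scale of the factors, if and only if no two rows and no two columns of the factor matrix have proportional spectra. No zero restrictions are needed. We also describe the whole identified set, including the exceptional case and allowing the factor dimensions to be unknown. The lower-triangular restrictions of Chan and Zhang turn out to be generically overidentifying. Yet they identify every homoskedastic parameter value only when $n>2p_1$ or $k>2p_2$. The criterion extends to unrestricted vector autoregressive factor dynamics.
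\end{abstract}

\section{Introduction}\label{sec:intro}

Matrix factor models summarize a panel of indicators and countries through one set of row loadings and one set of column loadings \citep{wang2019}. To give the factors an economic meaning, one must know that the data determine these loadings. This involves two questions. The \emph{separation} question is whether the common component can be distinguished from the idiosyncratic one. The \emph{rotation} question is whether the common component determines the loadings. Separation is usually obtained by letting both dimensions of the panel grow \citep{chen2023,barigozzi2025}. A likelihood-based analysis of a given panel needs an answer for fixed dimensions.

\citet{chan2024} propose a Bayesian matrix dynamic factor model (MDFM) with autoregressive factors, stochastic volatility, and full row and column idiosyncratic covariances. Their Propositions 1 and 2 extend the scheme of \citet{bai2015}: if both loading matrices are lower triangular and suitably scaled, no rotation of the factor matrix preserves the restrictions. This requires an ordering of the rows and columns. It also takes the common component as given, although the idiosyncratic errors may be correlated across all cells.

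Our first contribution is a necessary and sufficient condition that settles both questions with unrestricted loadings. Suppose that the factor matrix has fewer rows and fewer columns than the panel. Apart from one exceptional size, the model is identified exactly when no two rows, and no two columns, of the factor matrix have proportional spectra. We go on to list all observationally equivalent parameter values, for every size in this range. They arise from rotations among proportional rows or columns, and from one further operation, which we call a pivot, that exchanges serially uncorrelated factors with idiosyncratic noise.

Our second contribution is the sharp bound for separation under arbitrary factor dynamics. We find exactly which factor dimensions can coexist for one covariance matrix. This gives the precise range in which triangular restrictions identify the MDFM from the distribution of the data, with counterexamples outside it. The bound is a matrix counterpart of the condition of \citet{anderson1956}, which concerns diagonal idiosyncratic covariances and needs more than twice as many series as factors. Here the two covariances are unrestricted, and one sufficiently long side of the panel is enough.

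The rotation step builds on a known principle: a joint diagonalization is unique when the diagonal profiles are pairwise non-proportional. It underlies second-order source separation \citep{belouchrani1997,afsari2008} and identification through heteroskedasticity \citep{sentana2001,rigobon2003,milunovich2026}. Our Lemma~\ref{lem:rows} is a version of it. Using the rational form of the spectrum to separate autoregressive factors from noise is also an established idea \citep[see][]{lippi2022}.

The closest work on matrix series is that of \citet{virta2017} and \citet{han2024}. They recover square row and column mixing matrices in models without an idiosyncratic component, assuming that certain averaged autocovariances or eigenvalues are distinct. \citet{ye2026} characterize identification of the loadings from the common component in the CP factor model, whose factor matrix is diagonal. \citet{creal2026} normalize matrix state space models by orthonormal or triangular loadings. To our knowledge, separation from an unknown Kronecker covariance in fixed dimensions has not been characterized before.

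Section~\ref{sec:model} sets out the model. Section~\ref{sec:ident} states the identification results and two extensions. Section~\ref{sec:concl} concludes, and the proofs are in Appendix~\ref{app:proofs}.

\section{A Matrix Dynamic Factor Model with Stochastic Volatility}\label{sec:model}

\subsection{The Model}

For $t\in\mathbb Z$, the $n\times k$ matrix $Y_t$ satisfies
\begin{align}
Y_t&=AF_tB'+E_t, & \vecf(E_t)&=\omega_t^{1/2}\varepsilon_t,\quad \varepsilon_t\overset{\text{iid}}{\sim}\mathcal N(0,\Sigma),\quad \Sigma=\Sigma_c\otimes\Sigma_r,\label{eq:model}\\
\phi_{ij}(L)f_{ij,t}&=u_{ij,t}, & u_{ij,t}&\overset{\text{iid}}{\sim}\mathcal N(0,\lambda_{ij}^2).\label{eq:ar}
\end{align}
Here $F_t=(f_{ij,t})$ is $p_1\times p_2$, the loadings $A=(a_1,\dots,a_{p_1})$ and $B=(b_1,\dots,b_{p_2})$ have $n$ and $k$ rows, and $L$ is the lag operator. We call $(p_1,p_2)$ the \emph{order}, and call it \emph{proper} if $p_1<n$ and $p_2<k$.

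\begin{assumption}\label{as:1}\rm
$A$ and $B$ have full column rank, and $\Sigma_r$ and $\Sigma_c$ are positive definite. The process $\{\omega_t\}$ is positive and strictly stationary. The processes $\{F_t\}$, $\{\varepsilon_t\}$ and $\{\omega_t\}$ are independent.
\end{assumption}

\begin{assumption}\label{as:2}\rm
The series $f_{ij,t}$ are stationary and mutually independent, with $\lambda_{ij}^2>0$. Each polynomial $\phi_{ij}$ has degree at most $q$, satisfies $\phi_{ij}(0)=1$, and has no zero in the closed unit disc.
\end{assumption}

The law of $\{\omega_t\}$ is unknown and need not have moments. This covers the stochastic volatility, outlier and fat-tailed specifications of \citet{chan2024}. If $\omega_t$ is a constant, we set it to one and call the model \emph{homoskedastic}.

The \emph{spectrum} of $f_{ij,t}$ is the rational function
\[
s_{ij}(z)=\frac{\lambda_{ij}^2}{\phi_{ij}(z)\phi_{ij}(1/z)},
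\]
which determines $\phi_{ij}$ and $\lambda_{ij}^2$. The common component has autocovariance generating function
\begin{equation}\label{eq:M}
M(z)=\sum_{i,j}s_{ij}(z)\,b_jb_j'\otimes a_ia_i'.
\end{equation}
A factor is \emph{white} if $\phi_{ij}\equiv1$. A row or column of $F_t$ is white if all its entries are. We always have $s_{ij}(1)>0$, while $s_{ij}(0)$ equals $\lambda_{ij}^2$ for a white factor and zero otherwise. Hence the ranks of $M(0)$ and $M(1)-M(0)$ count the white and the non-white factors.

\subsection{Relabelings, Ties and Rotations}

A parameter value $\theta$ consists of $A$, $B$, the array $(s_{ij})$, $\Sigma$, and the law of $\{\omega_t\}$. Two values are \emph{equivalent} if they give the same law to $\{Y_t\}$. A \emph{relabeling} permutes the columns of $A$ and $B$ and multiplies them by nonzero constants, with the offsetting change in $F_t$. It may also replace $(\Sigma,\omega_t)$ by $(c\Sigma,\omega_t/c)$. We call $\theta$ \emph{identified} if every equivalent value of the same order is a relabeling of it. The data then determine the joint law of $\{F_t,Y_t\}$ up to relabeling, and with it the distribution of the factors given the data.

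Rows $i\ne i'$ are \emph{tied} if $s_{ij}=c\,s_{i'j}$ for all $j$ and a single constant $c$. That is, they have the same autoregressive polynomials cell by cell, and proportional innovation variances. Tied columns are defined in the same way.

Mutually tied rows can be rescaled to be identical. Multiplying the corresponding block of columns of $A$ on the right by an orthogonal matrix then leaves \eqref{eq:M} unchanged, and likewise for tied columns and $B$. Any value reached from $\theta$ by such steps and relabelings is a \emph{rotation} of $\theta$. Rotations are equivalent to $\theta$. Without ties they are just the relabelings, whereas a tie produces a continuum of rotations that are not relabelings.

\section{Identification}\label{sec:ident}

Assumptions~\ref{as:1} and \ref{as:2} are in force unless stated otherwise.

\subsection{A Necessary and Sufficient Condition}

\begin{proposition}\label{prop:main}
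At every proper order other than $(n-1,k-1)$, a parameter value is identified if and only if it has no tied rows and no tied columns.

More precisely, let $\theta$ and $\tilde\theta$ be equivalent and of proper, possibly different, orders, and let $\theta$ have no ties. Then $\tilde\theta$ is a relabeling of $\theta$, unless $\theta$ is homoskedastic, $\theta$ has both a white row and a white column, and $\tilde\theta$ has order $(n-1,k-1)$.
\end{proposition}

The condition involves neither the loadings nor the idiosyncratic covariance, and it holds for almost all autoregressive coefficients. If $p_1,p_2\ge2$, it can hold even when all factors are white, because differences in the variances $\lambda_{ij}^2$ are enough.

Sufficiency does not rest on normality. Suppose that the innovations and idiosyncratic errors are only mutually uncorrelated white noises with covariances of the stated form, as under factor-specific stochastic volatility. The autocovariances of $Y_t$ are then those of a homoskedastic Gaussian model, to which the proposition applies.

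Proposition~\ref{prop:main} also shows that triangular loadings are a substantive restriction. At the orders it covers, a value without ties has a triangular representation only if the leading square blocks of $A$ and $B$ are already triangular up to a permutation of columns. The $p_1(p_1-1)/2+p_2(p_2-1)/2$ zeros are therefore generically overidentifying, and the family of distributions they allow depends on the ordering of the panel. For instance, \citet{chan2024} select order $(1,2)$ with AR(1) factors for their OECD panel. The single zero in $B$ is then a normalization only if the two autoregressive coefficients are equal.

\subsection{The Identified Set}\label{sec:set}

We now describe the remaining equivalences. Let $\theta$ be proper and homoskedastic. Replacing $Y_t$ by $\Sigma_r^{-1/2}Y_t\Sigma_c^{-1/2}$, we may take $\Sigma_r=I_n$ and $\Sigma_c=I_k$. Consider nonempty sets $\cI\subseteq\{1,\dots,p_1\}$ and $\cJ\subseteq\{1,\dots,p_2\}$ with the following property.

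\begin{itemize}
\item[(P1)] Each $a_i$ with $i\in\cI$ has unit length and is orthogonal to all other columns of $A$. The rows $\cI$ of $(s_{ij})$ are white and identical. The same holds for $B$ and the columns $\cJ$.
\end{itemize}

Let $\nu_i$ be the common value of $s_{ij}$ over $j\in\cJ$, let $\kappa_j$ be its common value over $i\in\cI$, and let $\mu$ be its value on $\cI\times\cJ$. These are positive constants. Define
\begin{gather*}
N_r=\sum_{i=1}^{p_1}\nu_ia_ia_i',\qquad N_c=\sum_{j=1}^{p_2}\kappa_jb_jb_j',\qquad P_r=\mu I_n-N_r,\qquad P_c=\mu I_k-N_c,\\
r_{ij}(z)=s_{ij}(z)-\frac{\nu_i\kappa_j}{\mu},\qquad
\Sigma^*=\frac{(I_k+N_c)\otimes(I_n+N_r)}{1+\mu},\qquad M^*(z)=M(z)+I_{nk}-\Sigma^*.
\end{gather*}
Put $p^*=(n-|\cI|)(k-|\cJ|)$, and let $d$ be the number of non-white factors. We call $(\cI,\cJ)$ a \emph{pivot} if it also satisfies the next two conditions, in which $^+$ is the Moore--Penrose inverse.

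\begin{itemize}
\item[(P2)] $M^*(1)$ and $M^*(0)$ are positive semidefinite, of ranks $p^*$ and $p^*-d$.
\item[(P3)] $a_i'P_r^+a_{i'}=0$ whenever rows $i$ and $i'$ of $(r_{ij})$ are linearly independent over $\mathbb R$. Likewise, $b_j'P_c^+b_{j'}=0$ whenever columns $j$ and $j'$ are.
\end{itemize}

\begin{proposition}\label{prop:set}
Let $\theta$ have proper order. The values of proper order that are equivalent to $\theta$ are exactly the following:
\begin{itemize}
\item[(a)] the rotations of $\theta$;
\item[(b)] if $\theta$ is homoskedastic, for each pivot $(\cI,\cJ)$ of each rotation of $\theta$, the rotations of one further homoskedastic value $\theta^*$. This value has order $(n-|\cI|,k-|\cJ|)$, idiosyncratic covariance $\Sigma^*\ne\Sigma$, and common component $M^*(z)$.
\end{itemize}
\end{proposition}

Without ties, $\cI$ and $\cJ$ are singletons, so there are at most $p_1p_2$ candidate pivots to check. In particular, a value of order $(n-1,k-1)$ is identified if and only if it has no ties and, when it is homoskedastic, no pivot after rescaling.

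The exception in Proposition~\ref{prop:main} does occur. Take $n=k=3$, $A=B=(e_1,e_2)$ and $\Sigma=I_9$, where $e_i$ denotes a coordinate vector. The cells of $Y_t$ are independent. For any non-white autoregressive spectrum $s$, their spectra may be written as
\[
\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix}+\begin{pmatrix}3&1&0\\1&s&0\\0&0&0\end{pmatrix}
=\begin{pmatrix}4&2&1\\2&1&\frac12\\1&\frac12&\frac14\end{pmatrix}+\begin{pmatrix}0&0&0\\0&s&\frac12\\0&\frac12&\frac34\end{pmatrix}.
\]
On each side the first array has rank one, so it represents a Kronecker covariance, and the second is a $2\times2$ factor array without ties. The two models have different loading spaces.

\subsection{Separation and the Scope of Triangular Restrictions}

The next result uses a single covariance matrix $\Gamma$, such as that of $\vecf(Y_t)$. It therefore places no restriction on the dynamics of either component. A \emph{split} of order $(p_1,p_2)$ is a representation
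\[
\Gamma=\Sigma_c\otimes\Sigma_r+(B\otimes A)\Omega(B\otimes A)',
\]
with $A$, $B$, $\Sigma_r$ and $\Sigma_c$ as in Assumption~\ref{as:1} and $\Omega$ any positive semidefinite matrix. Two splits are \emph{distinct} if their Kronecker terms differ.

\begin{proposition}\label{prop:count}
Let $(p_1^{l},p_2^{l})$, $l=1,\dots,m$, be proper orders. Some matrix $\Gamma$ has pairwise distinct splits of these orders if and only if
\begin{equation}\label{eq:packing}
\sum_{l=1}^m(n-p_1^{l})\le n\qquad\text{and}\qquad\sum_{l=1}^m(k-p_2^{l})\le k.
\end{equation}
When \eqref{eq:packing} holds, the splits can be taken to come from equivalent homoskedastic MDFMs.
\end{proposition}

The largest possible number of distinct splits of a given proper order is thus
\[
\min\left\{\left\lfloor\frac{n}{n-p_1}\right\rfloor,\left\lfloor\frac{k}{k-p_2}\right\rfloor\right\}.
\]
It is always finite, and it equals one exactly when $n>2p_1$ or $k>2p_2$.

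We can now revisit the two normalizations of \citet{chan2024}. In the first, all $\lambda_{ij}^2$ equal one and both loading matrices are lower triangular; a designated one has unit diagonal and the other has positive diagonal. In the second, both are lower triangular with unit diagonal and the $\lambda_{ij}^2$ are free.

\begin{proposition}\label{prop:tri}
Fix the order and consider the homoskedastic model under either normalization. The law of $\{Y_t\}$ determines $(A,B,(s_{ij}),\Sigma)$ at every parameter value if and only if the order is proper and $n>2p_1$ or $k>2p_2$.
\end{proposition}

The counterexamples use white factors. They leave the rotation argument of Chan and Zhang intact, since it is separation that fails.

\subsection{An Extension: Orders That Are Not Proper}

Suppose that $p_1=n$ or $p_2=k$. Form a bipartite graph $G$ on the row indices $1,\dots,n$ and the column indices $1,\dots,k$. Join $i$ to $j$ unless $i\le p_1$, $j\le p_2$ and $f_{ij,t}$ is white.

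\begin{proposition}\label{prop:sat}
Let $p_1=n$ or $p_2=k$.
\begin{itemize}
\item[(a)] Suppose that $\theta$ is homoskedastic and $G$ is connected, or that $\theta$ is not homoskedastic and $G$ has an edge. Then $\theta$ is identified if and only if it has no ties.
\item[(b)] If $G$ is disconnected, then for any $A$, $B$ and $(s_{ij})$ with this graph there is a $\Sigma$ for which the homoskedastic model is not identified.
\end{itemize}
\end{proposition}

Together with Proposition~\ref{prop:main}, this shows that when no factor is white, the absence of ties is necessary and sufficient at every order.

\subsection{An Extension: Vector Autoregressive Factors}

Chan and Zhang name cross-factor dynamics as a complication for identification. The same kind of criterion covers them.

\begin{assumption}\label{as:3}\rm
$\vecf(F_t)$ is a stationary causal Gaussian VAR($q$) with unrestricted coefficient matrices. Its innovation covariance is diagonal, with entries $\lambda_{ij}^2>0$.
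\end{assumption}

\begin{proposition}\label{prop:var}
Under Assumptions~\ref{as:1} and \ref{as:3}, at every proper order other than $(n-1,k-1)$, a parameter value is identified if and only if no two rows and no two columns of the matrix $(\lambda_{ij}^2)$ are proportional.
\end{proposition}

For $p_1,p_2\ge2$ the condition holds for almost all variances. There is no analogue for a vector of two or more factors following an unrestricted Gaussian VAR, since those factors can always be rotated. Setting all $\lambda_{ij}^2$ to one discards this source of identification.

\section{Concluding Remarks and Future Research}\label{sec:concl}

We have described the identified set of the MDFM at every parameter value with $p_1<n$ and $p_2<k$, among all models of proper order. Outside one exceptional order, unrestricted loadings are identified exactly when the factor matrix has no ties. Priors that treat the rows of the panel symmetrically, and likewise its columns, can therefore be used without giving up identification of the individual factors.

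Some cases remain open. When the order is not proper and $G$ is disconnected, Proposition~\ref{prop:sat} shows that identification can fail, but it does not classify the individual parameter values. Under vector autoregressive dynamics we have not treated the order $(n-1,k-1)$ or orders that are not proper. Inference near a tie, where the loadings should be only weakly determined, also deserves study.

\appendix
\numberwithin{equation}{section}

\section{Proof of Propositions}\label{app:proofs}

Tildes mark objects belonging to a second model. Let $U$ and $V$ be the column spaces of $A$ and $B$. Choose vectors $x_i$ and $y_j$ with $A'x_i=e_i$ and $B'y_j=e_j$. For an $nk\times nk$ matrix $X$, define the slices
\[
X[y,\cdot]=(y\otimes I_n)'X(y\otimes I_n),\qquad X[\cdot,x]=(I_k\otimes x)'X(I_k\otimes x).
\]
Write $M(z)=\sum_iM_i(z)\otimes a_ia_i'$, where $M_i(z)=\sum_js_{ij}(z)b_jb_j'$. Rows $i$ and $i'$ are tied exactly when $M_i$ is a constant multiple of $M_{i'}$. The lag-$h$ autocovariance of the common component $\chi_t=\vecf(AF_tB')$ is $\Xi_h=\Cov(\chi_{t+h},\chi_t)$. The argument $z$ is real and not a pole. Every statement about rows has a counterpart for columns. We repeatedly use the following fact.
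\begin{itemize}
\item[(F)] Two singular positive semidefinite matrices cannot differ by a nonzero multiple of a positive definite matrix.
\end{itemize}

\subsection{Preliminary Lemmas}

\begin{lemma}\label{lem:vol}
Let two models be equivalent and satisfy Assumption~\ref{as:1}, with centered stationary Gaussian factors. Then either both are homoskedastic or neither is. If neither is, then after a relabeling $\tilde\Sigma=\Sigma$ and
\[
\Xi_h-\tilde\Xi_h=\mathbf 1_{\{h=0\}}\,\delta\,\Sigma
\]
for some real $\delta$. If $\delta=0$, the two volatility processes have the same law. If both orders are proper, then $\delta=0$.
\end{lemma}

\begin{proof}
Let $\underline\omega$ be the essential infimum of $\omega_t$, and put $\psi(u)=-\log\mathbb E\,e^{-u(\omega_t-\underline\omega)}$ for $u\ge0$. This function vanishes if $\omega_t$ is constant and is strictly increasing otherwise. For every $\epsilon>0$,
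\[
0\le\psi(u)\le\epsilon u-\log\Pr(\omega_t\le\underline\omega+\epsilon),
\]
so $\psi(u)=o(u)$ as $u\to\infty$. The characteristic function of $\vecf(Y_t)$ at $v$ is
\[
\exp\{-\tfrac12v'(\Xi_0+\underline\omega\Sigma)v-\psi(\tfrac12v'\Sigma v)\}.
\]
Replace $v$ by $cv$, divide the exponent by $c^2$, and let $c\to\infty$. This gives $\Xi_0+\underline\omega\Sigma=\tilde\Xi_0+\underline{\tilde\omega}\tilde\Sigma$, and hence $\psi(v'\Sigma v/2)=\tilde\psi(v'\tilde\Sigma v/2)$ for all $v$. So both models are homoskedastic or neither is.

If neither is, then $\tilde\psi$ is injective and $v'\tilde\Sigma v$ is constant on $\{v'\Sigma v=1\}$. Thus $\tilde\Sigma$ is a multiple of $\Sigma$, and we relabel so that they are equal. The claim at $h=0$ follows, with $\delta=\underline{\tilde\omega}-\underline\omega$.

At finitely many dates, the joint characteristic function of the data is that of $\{\chi_t\}$ multiplied by
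\begin{equation}\label{eq:laplace}
\mathbb E\exp\Big(-\tfrac12\sum_t\omega_t\,v_t'\Sigma v_t\Big).
\end{equation}
This factor is positive and even in each $v_t$. With two dates $t+h\ne t$, the ratio of the joint characteristic function at $(v_{t+h},v_t)$ and at $(v_{t+h},-v_t)$ is $\exp(-2v_{t+h}'\Xi_hv_t)$. Hence $\Xi_h=\tilde\Xi_h$ for $h\neq0$.

If $\delta=0$, the common components have the same law. Then \eqref{eq:laplace}, which is the joint Laplace transform of the volatilities, is the same in both models. For proper orders $\Xi_0$ and $\tilde\Xi_0$ are singular, so $\delta=0$ by (F).
\end{proof}

\begin{lemma}\label{lem:two}
Let $\Sigma+\Xi=\tilde\Sigma+\tilde\Xi$ be distinct splits of proper orders. The scale of $\tilde\Sigma_r$ relative to $\tilde\Sigma_c$ can be chosen so that, for some $\alpha>1$,
\begin{gather}
\tilde\Sigma_r=\Sigma_r\ \text{on }U^\perp,\qquad \tilde\Sigma_c=\Sigma_c\ \text{on }\tilde V^\perp,\label{eq:two1}\\
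\tilde\Sigma_r=\alpha\Sigma_r\ \text{on }\tilde U^\perp,\qquad \alpha\tilde\Sigma_c=\Sigma_c\ \text{on }V^\perp,\label{eq:two2}\\
\Sigma_r\preceq\tilde\Sigma_r\preceq\alpha\Sigma_r,\qquad \tilde\Sigma_c\preceq\Sigma_c\preceq\alpha\tilde\Sigma_c.\label{eq:two3}
\end{gather}
Moreover, $U^\perp$ and $\tilde U^\perp$ are orthogonal with respect to $\Sigma_r$, and $V^\perp$ and $\tilde V^\perp$ are orthogonal with respect to $\Sigma_c$.
\end{lemma}

\begin{proof}
Take nonzero $x\in U^\perp$ and $y\in\tilde V^\perp$. Both $\Xi$ and $\tilde\Xi$ annihilate $y\otimes x$, so $\tilde\Sigma_cy\otimes\tilde\Sigma_rx=\Sigma_cy\otimes\Sigma_rx$. Hence $\tilde\Sigma_rx=c\Sigma_rx$ and $\tilde\Sigma_cy=c^{-1}\Sigma_cy$ for some $c>0$. Varying one vector at a time shows that $c$ depends on neither. Choosing the scale so that $c=1$ gives \eqref{eq:two1}. The same argument on $V^\perp\otimes\tilde U^\perp$ gives \eqref{eq:two2} for some $\alpha>0$.

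If $x\in U^\perp$ or $y\in V^\perp$, the quadratic form of $\Sigma-\tilde\Sigma$ at $y\otimes x$ equals that of $\tilde\Xi$, so it is nonnegative. With \eqref{eq:two1} and \eqref{eq:two2}, this gives $\tilde\Sigma_c\preceq\Sigma_c$ and $\tilde\Sigma_r\preceq\alpha\Sigma_r$. If $x\in\tilde U^\perp$ or $y\in\tilde V^\perp$, the form is nonpositive, which gives the other two inequalities in \eqref{eq:two3}. Thus $\alpha\ge1$, and $\alpha=1$ would force $\tilde\Sigma=\Sigma$.

Finally, for $x\in U^\perp$ and $w\in\tilde U^\perp$ we have $x'\Sigma_rw=x'\tilde\Sigma_rw=\alpha\,x'\Sigma_rw$, so $x'\Sigma_rw=0$. The columns are treated in the same way.
\end{proof}

\begin{lemma}\label{lem:rows}
Let $A$ and $\tilde A$ have full column rank, and suppose that
\[
\sum_iH_i\otimes a_ia_i'=\sum_l\tilde H_l\otimes\tilde a_l\tilde a_l'
\]
for matrix-valued functions $H_i$ and $\tilde H_l$, none identically zero. Then $\tilde A=AC$ for an invertible $C$, and
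\begin{equation}\label{eq:rows}
(C^{-1})_{li}\,H_i=C_{il}\,\tilde H_l\qquad\text{for all }i,l.
\end{equation}
In particular, $C_{il}\ne0$ implies that $(C^{-1})_{li}\neq0$ and that $H_i$ and $\tilde H_l$ are proportional.
\end{lemma}

\begin{proof}
The left side annihilates $y\otimes x$ identically, for all $y$, exactly when $A'x=0$. The same holds for the right side and $\tilde A$. So the column spaces agree and $\tilde A=AC$. Cancel $I\otimes A$ on the left and its transpose on the right, and multiply on the right by $I\otimes(C^{-1})'$. We obtain
\[
\sum_iH_i\otimes e_ie_i'(C^{-1})'=\sum_l\tilde H_l\otimes Ce_le_l'.
\]
Comparing entry $(i,l)$ of the second Kronecker factor gives \eqref{eq:rows}.
\end{proof}

\begin{lemma}\label{lem:rot}
If $M(z)\equiv\tilde M(z)$, then $(\tilde A,\tilde B,(\tilde s_{lm}))$ is a rotation of $(A,B,(s_{ij}))$.
\end{lemma}

\begin{proof}
The functions $M_i$ and $\tilde M_l$ are positive semidefinite and nonzero at $z=1$, so any proportionality between them has a positive factor. Rescale the columns of $A$ and $\tilde A$ so that any two of these functions that are proportional become equal. By Lemma~\ref{lem:rows}, $C_{il}=0$ unless $M_i=\tilde M_l$, and $C^{-1}=C'$. After a permutation, $C$ is therefore block diagonal, with one orthogonal block for each class of tied rows. So a rotation of rows takes $A$ to $\tilde A$.

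The same argument for columns takes $B$ to $\tilde B$ and leaves $A$ unchanged. The two arrays of spectra then agree, because the matrices $b_jb_j'\otimes a_ia_i'$ are linearly independent.
\end{proof}

\begin{lemma}\label{lem:white}
Let $W$ be a nonzero subspace of $U$, and let $N\ne0$ be a constant positive semidefinite matrix. Suppose that $M(z)(y\otimes w)=Ny\otimes w$ for all $z$, all $y$ and all $w\in W$. Then, after a rotation of rows, $W$ is spanned by columns $a_i$, $i\in\cI$, that have unit length, are orthogonal to all other columns of $A$, and satisfy $M_i\equiv N$. In particular, these $\dim W$ rows are white and mutually tied.
\end{lemma}

\begin{proof}
Write $w=\sum_ic_ia_i$. The hypothesis says that $(a_i'w)M_i(z)=c_iN$ for every $i$. If $M_i$ is not a constant multiple of $N$, then $a_i'w=0$ and $c_i=0$. Rescale the remaining columns so that $M_i\equiv N$, and collect them in $A_*$. For these columns $c_i=a_i'w$, so $A_*A_*'w=w$ on $W$.

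Let $w_1,\dots,w_g$ be an orthonormal basis of $W$. Then $A_*'w_1,\dots,A_*'w_g$ are orthonormal. Complete them to an orthogonal matrix $O$ and replace $A_*$ by $A_*O$. The first $g$ new columns are $w_1,\dots,w_g$, and the others are orthogonal to $W$. The columns outside $A_*$ are orthogonal to $W$ by the first paragraph.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:set}}

Let $\tilde\theta$ be proper and equivalent to $\theta$. If $\theta$ is not homoskedastic, Lemmas~\ref{lem:vol} and \ref{lem:rot} show that $\tilde\theta$ is a rotation of $\theta$.

Suppose from now on that $\theta$ is homoskedastic, with $\Sigma_r=I_n$ and $\Sigma_c=I_k$. By Lemma~\ref{lem:vol}, so is $\tilde\theta$. Both processes are Gaussian, so equivalence means that
\begin{equation}\label{eq:equiv}
I_{nk}+M(z)=\tilde\Sigma+\tilde M(z).
\end{equation}
If $\tilde\Sigma=I_{nk}$, Lemma~\ref{lem:rot} shows that $\tilde\theta$ is a rotation of $\theta$. It remains to show that the solutions with $\tilde\Sigma\ne I_{nk}$ are exactly those in (b).

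\medskip\noindent\emph{Step 1: a solution yields (P1).}
Apply Lemma~\ref{lem:two} to the lag-zero covariances, and put
\[
W=\tilde U^\perp,\qquad Z=\tilde V^\perp,\qquad \hat N_c=\alpha\tilde\Sigma_c-I_k,\qquad \hat N_r=\tilde\Sigma_r-I_n.
\]
The orthogonality in that lemma gives $W\subseteq U$ and $Z\subseteq V$. Both matrices are positive semidefinite by \eqref{eq:two3}. They are nonzero, since $\hat N_c$ acts as $\alpha-1$ on $Z$ and $\hat N_r$ acts as $\alpha-1$ on $W$. For $w\in W$, $v\in Z$ and arbitrary $x,y$, the matrix $\tilde M(z)$ annihilates $y\otimes w$ and $v\otimes x$. So \eqref{eq:two1}, \eqref{eq:two2} and \eqref{eq:equiv} give
\begin{equation}\label{eq:cross}
M(z)(y\otimes w)=\hat N_cy\otimes w,\qquad M(z)(v\otimes x)=v\otimes\hat N_rx.
\end{equation}
Apply Lemma~\ref{lem:white} to the rows and then to the columns. The second application changes neither $A$ nor any $M_i$. We obtain a rotation of $\theta$ that satisfies (P1), with $W$ spanned by $\{a_i\}_{i\in\cI}$, $Z$ spanned by $\{b_j\}_{j\in\cJ}$, $\hat N_c=N_c$ and $\hat N_r=N_r$. Since $N_ra_i=\mu a_i$ for $i\in\cI$, we have $\alpha=1+\mu$. Thus $\tilde\Sigma=\Sigma^*$, $\tilde M=M^*$, and $\tilde\theta$ has order $(n-|\cI|,k-|\cJ|)$.

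\medskip\noindent\emph{Step 2: consequences of (P1).}
Assume only (P1). Let $U^*$ and $V^*$ be the orthogonal complements of $\{a_i\}_{i\in\cI}$ and $\{b_j\}_{j\in\cJ}$. Put
\[
R(z)=\sum_{i,j}r_{ij}(z)\,b_jb_j'\otimes a_ia_i'=M(z)-\frac{N_c\otimes N_r}{\mu}.
\]
The identity
\[
\frac{uv}{\mu}+1-\frac{(1+u)(1+v)}{1+\mu}=\frac{(\mu-u)(\mu-v)}{\mu(1+\mu)},
\]
applied to the commuting matrices $N_c\otimes I_n$ and $I_k\otimes N_r$, gives
\begin{equation}\label{eq:pivot}
M^*(z)=R(z)+\frac{P_c\otimes P_r}{\mu(1+\mu)}.
\end{equation}
We have $r_{ij}=0$ if $i\in\cI$ or $j\in\cJ$. Also $P_ra_i=0$ for $i\in\cI$, and $P_cb_j=0$ for $j\in\cJ$. So both terms in \eqref{eq:pivot} have range in $V^*\otimes U^*$. A unit vector $y\in V^\perp$ lies in $V^*$ and satisfies
\begin{equation}\label{eq:slice}
M^*(z)[y,\cdot]=\frac{P_r}{1+\mu}.
\end{equation}
Finally, let $R_j(z)=R(z)[y_j,\cdot]=\sum_ir_{ij}(z)a_ia_i'$. As $A$ has full column rank, the product $R_j(z)P_r^+R_{j'}(z')$ is symmetric exactly when
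\[
\{r_{ij}(z)r_{i'j'}(z')-r_{i'j}(z)r_{ij'}(z')\}\,a_i'P_r^+a_{i'}=0\qquad\text{for all }i,i'.
\]
The row part of (P3) is therefore equivalent to the symmetry of these products for all $j,j',z,z'$.

\medskip\noindent\emph{Step 3: a solution yields (P2) and (P3).}
In the setting of Step 1, $M^*(1)=\tilde M(1)$ is positive semidefinite of rank $p^*$. Since $\tilde M(1)-\tilde M(0)=M(1)-M(0)$, the value $\tilde\theta$ has $d$ non-white factors. So $M^*(0)$ is positive semidefinite of rank $p^*-d$, and (P2) holds.

The vector $y$ in \eqref{eq:slice} lies in $V^*=\tilde V$, so $\tilde B'y\ne0$. Hence $\tilde M(1)[y,\cdot]$ is a combination of all the $\tilde a_l\tilde a_l'$ with positive coefficients. After rescaling, $P_r=\tilde A\tilde A'$, and similarly $P_c=\tilde B\tilde B'$. By \eqref{eq:pivot}, $R(z)$ is then a linear combination of the matrices $\tilde b_m\tilde b_m'\otimes\tilde a_l\tilde a_l'$. Each $R_j(z)$ thus has the form $\tilde A\Delta\tilde A'$ with $\Delta$ diagonal. Because $\tilde A'P_r^+\tilde A=I$, the products in Step 2 are symmetric. The columns are handled in the same way, and (P3) holds.

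\medskip\noindent\emph{Step 4: a pivot yields a solution.}
Assume (P1)--(P3). By (P2), $M^*(1)$ is positive definite on $V^*\otimes U^*$. By \eqref{eq:slice}, $P_r$ is then positive definite on $U^*$. By (P3) and Step 2, the symmetric matrices
\[
(P_r^+)^{1/2}R_j(z)(P_r^+)^{1/2},
\]
whose ranges lie in $U^*$, commute. Let the columns of $O$ be an orthonormal basis of $U^*$ consisting of common eigenvectors, and put $A^*=P_r^{1/2}O$. Then $P_r=A^*A^{*\prime}$, and each $R_j(z)$ equals $A^*\Delta A^{*\prime}$ for a diagonal $\Delta$. Construct $B^*$ in the same way.

Let $v^*_{lm}=b^*_m\otimes a^*_l$, and write $R(z)=(B^*\otimes A^*)X(z)(B^*\otimes A^*)'$. The entry of $X(z)$ indexed by $(l,m)$ and $(l',m')$ vanishes if $l\ne l'$, by the choice of $A^*$. It vanishes if $m\ne m'$, by the choice of $B^*$. So $X(z)$ is diagonal, with entries $X_{lm}(z)$, and \eqref{eq:pivot} becomes
\[
M^*(z)=\sum_{l,m}s^*_{lm}(z)\,v^*_{lm}v^{*\prime}_{lm},\qquad s^*_{lm}(z)=X_{lm}(z)+\frac1{\mu(1+\mu)}.
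\]

We check that each $s^*_{lm}$ is an autoregressive spectrum. Put $v_{ij}=b_j\otimes a_i$. Take $u$ with $v^{*\prime}_{lm}u=1$ and $u$ orthogonal to the other $v^*_{l'm'}$. Applying $R(z)$ to $u$ gives
\[
X_{lm}(z)\,v^*_{lm}=\sum_{i,j}r_{ij}(z)\,(v_{ij}'u)\,v_{ij}.
\]
If $X_{lm}\not\equiv0$, then $v^*_{lm}$ lies in the span of the $v_{ij}$. Comparing a nonzero coordinate shows that $X_{lm}$ is a constant multiple of one $r_{ij}$. Hence $s^*_{lm}(z)-s^*_{lm}(0)$ is either zero or a real multiple of the spectrum of a non-white factor of $\theta$.

Now $M^*(1)-M^*(0)=M(1)-M(0)$ is positive semidefinite of rank $d$. So exactly $d$ of these differences are nonzero, and their multipliers are positive. By (P2), all $s^*_{lm}(0)$ are nonnegative, exactly $d$ of them vanish, and all $s^*_{lm}(1)$ are positive. A cell with $s^*_{lm}(0)=0$ must therefore have a nonzero difference, and the two sets of $d$ cells coincide. Thus each $s^*_{lm}$ is a positive constant or a positive multiple of some $s_{ij}$, as Assumption~\ref{as:2} requires.

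Together with the positive definite Kronecker product $\Sigma^*$, this defines a value $\theta^*$ that satisfies \eqref{eq:equiv}. Its order $(n-|\cI|,k-|\cJ|)$ is proper. We have $\Sigma^*\ne I_{nk}$, since $\Sigma^*$ has eigenvalue $1+\mu$ at $b_j\otimes a_i$ for $(i,j)\in\cI\times\cJ$. By Lemma~\ref{lem:rot}, every solution with $\tilde\Sigma=\Sigma^*$ is a rotation of $\theta^*$. \qed

\subsection{Proof of Proposition~\ref{prop:main}}

A tie produces rotations that are not relabelings, so it rules out identification at any order. If $\theta$ has no ties, its rotations are relabelings. Any pivot then has $|\cI|=|\cJ|=1$, and (P1) requires a white row and a white column. Proposition~\ref{prop:set} now gives the second assertion, and hence the first. \qed

\subsection{Proof of Proposition~\ref{prop:count}}

Suppose that the splits exist. Let $U_l$ be the row loading space of split $l$, and let $\Sigma_c^l\otimes\Sigma_r^l$ be its Kronecker term. The matrix $\Gamma_r=\sum_{j=1}^k\Gamma[e_j,\cdot]$ is positive definite, and
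\[
\Gamma_rx=\operatorname{tr}(\Sigma_c^l)\,\Sigma_r^lx\qquad\text{for }x\in U_l^\perp.
\]
By Lemma~\ref{lem:two}, the subspaces $U_1^\perp,\dots,U_m^\perp$ are pairwise orthogonal with respect to $\Gamma_r$. Their dimensions $n-p_1^l$ therefore sum to at most $n$. The same argument applies to the columns.

Conversely, assume \eqref{eq:packing}. Partition the rows into sets $\cI_1,\dots,\cI_m$ of sizes $n-p_1^l$ and a possibly empty remainder $\cI_0$. Partition the columns into $\cJ_0,\dots,\cJ_m$ in the same way. Let the entries of $Y_t$ be centered Gaussian variables, independent across cells and dates, with variances
\[
18\ \text{ on }\cI_l\times\cJ_l\ \ (l\ge1),\qquad 3\ \text{ on }\cI_0\times\cJ_0,\qquad 6\ \text{ elsewhere}.
\]
For split $l$, take independent idiosyncratic errors with variances $2g_ih_j$. Here $g_i=3$ on $\cI_l$, $h_j=3$ on $\cJ_l$, and both equal one elsewhere. This is a Kronecker covariance, and it is different for each $l$. The remaining variance is zero if $i\in\cI_l$ or $j\in\cJ_l$, and is $16$, $4$ or $1$ otherwise. It is therefore generated by white factors of order $(p_1^l,p_2^l)$ with coordinate vectors as loadings. \qed

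\subsection{Proof of Proposition~\ref{prop:tri}}

\emph{Sufficiency.} Proposition~\ref{prop:count} with $m=2$ gives $\tilde\Sigma=\Sigma$, so the common components have the same law. The rest is the argument of \citet{chan2024}. We have $\tilde A=AC$ and $\tilde B=BD$, where $C$ and $D$ are lower triangular with positive diagonals. The diagonal innovation covariances satisfy $(D\otimes C)\tilde\Lambda(D\otimes C)'=\Lambda$. Uniqueness of the Cholesky factor gives $(D\otimes C)\tilde\Lambda^{1/2}=\Lambda^{1/2}$. Under either normalization this forces $C=I$ and $D=I$, and the spectra then agree.

\emph{Necessity for proper orders.} Let $p_1<n\le2p_1$ and $p_2<k\le2p_2$. Use the preceding construction with $m=2$ and
\[
\cI_1=\{1,\dots,n-p_1\},\qquad \cI_0=\{n-p_1+1,\dots,p_1\},\qquad \cI_2=\{p_1+1,\dots,n\},
\]
and similarly for the columns. In split $l$, the remaining variance is $16$ on $\cI_{3-l}\times\cJ_{3-l}$, $1$ on $\cI_0\times\cJ_0$, and $4$ on the two mixed blocks. We may thus take factors of unit variance, with row loadings $2e_i$ for $i\in\cI_{3-l}$ followed by $e_i$ for $i\in\cI_0$, and analogous column loadings.

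Transform the rows of the data by the invertible matrix $T$ with
\[
Te_i=\tfrac12e_i,\quad Te_{p_1+i}=\tfrac12(e_i+e_{p_1+i})\quad(i\in\cI_1),\qquad Te_i=e_i\quad(i\in\cI_0),
\]
and transform the columns likewise. The idiosyncratic covariances remain Kronecker products. In both models the leading square blocks of both loading matrices are now identity matrices, and all $\lambda_{ij}^2$ equal one. So both models satisfy both normalizations. They are equivalent and have different loading spaces.

\emph{Necessity for other orders.} By symmetry let $p_2=k$. Take $B=I_k$, $A=(e_1,\dots,e_{p_1})$, $\Sigma=I_{nk}$, and white factors of unit variance. Halving the covariance of the common component and replacing $\Sigma_r$ by $I_n+AA'/2$ leaves the law unchanged. Under the second normalization, the halving is achieved by setting $\lambda_{ij}^2=1/2$. Under the first, it is achieved by dividing the loading matrix with free diagonal by $\sqrt2$. \qed

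\subsection{Proof of Proposition~\ref{prop:sat}}

\emph{Part (a).} Ties always rule out identification. For the converse, let $\tilde\theta$ be equivalent to $\theta$ and of the same order. By Lemmas~\ref{lem:vol} and \ref{lem:rot}, it suffices to show that $M=\tilde M$.

If $\theta$ is not homoskedastic, then $M(z)-\tilde M(z)=\delta\Sigma$. So the two models have the same number of non-white factors, and hence the same number of white factors. This number is less than $nk$ because $G$ has an edge. Thus $M(0)$ and $\tilde M(0)$ are singular, and $\delta=0$ by (F).

Now let $\theta$ be homoskedastic and $G$ connected. Then
\begin{equation}\label{eq:sat}
M(z)-M(0)=\tilde M(z)-\tilde M(0),\qquad M(0)-\tilde M(0)=\tilde\Sigma-\Sigma,
\end{equation}
and we must show that $\tilde\Sigma=\Sigma$. By symmetry assume $p_2=k$. No row of $\theta$ is white, since it would be an isolated vertex of $G$. Apply Lemma~\ref{lem:rows} to the first equation in \eqref{eq:sat}, with $H_i=M_i-M_i(0)$ and $\tilde H_l=\tilde M_l-\tilde M_l(0)$, omitting any $\tilde H_l$ that vanish. The retained $\tilde a_l$ span $U$, so none was omitted, and $\tilde A=AC$.

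\emph{Case 1: $p_1<n$.} Both $M(0)$ and $\tilde M(0)$ annihilate $y\otimes x$ for $x\in U^\perp$. Slicing \eqref{eq:sat} at such an $x\neq0$ shows that $\tilde\Sigma_c$ is a multiple of $\Sigma_c$, and we take them equal. With $\Delta=\tilde\Sigma_r-\Sigma_r$, we have $M(0)-\tilde M(0)=\Sigma_c\otimes\Delta$ and $\Delta=0$ on $U^\perp$. Slicing at $x_i$ gives
\[
M_i(0)-\sum_lC_{il}^2\,\tilde M_l(0)=(x_i'\Delta x_i)\,\Sigma_c.
\]
The matrix $M_i(0)$ is singular because row $i$ is not white. All $\tilde H_l$ with $C_{il}\neq0$ are proportional to $H_i$. These rows of $\tilde\theta$ therefore have a non-white factor in a common column, so the sum is singular as well. By (F), $x_i'\Delta x_i=0$.

Take $y\ne0$ with $M_i(0)y=0$. The quadratic forms of $M(0)$ and $\tilde M(0)$ both vanish at $y\otimes x_i$. Being positive semidefinite, both matrices annihilate this vector, so $\Delta x_i=0$. The $x_i$ and $U^\perp$ span $\mathbb R^n$, and hence $\Delta=0$.

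\emph{Case 2: $p_1=n$.} No column is white either, and Lemma~\ref{lem:rows} also gives $\tilde B=BD$. Put $\tau_{ij}=s_{ij}(1)-s_{ij}(0)\ge0$, which is positive exactly for non-white factors. By \eqref{eq:sat},
\[
\tilde\tau_{lm}=\sum_{i,j}(C^{-1})_{li}^2\,(D^{-1})_{mj}^2\,\tau_{ij}.
\]
Let $(i,j)$ be an edge of $G$, so that $\tau_{ij}>0$ and $M(0)(y_j\otimes x_i)=0$. If $C_{il}D_{jm}\ne0$, then $(C^{-1})_{li}(D^{-1})_{mj}\ne0$ by Lemma~\ref{lem:rows}. So $\tilde\tau_{lm}>0$ and $\tilde s_{lm}(0)=0$. Consequently
\[
\tilde M(0)(y_j\otimes x_i)=\sum_{l,m}\tilde s_{lm}(0)\,C_{il}D_{jm}\,\tilde b_m\otimes\tilde a_l=0.
\]
Thus $\tilde\Sigma_cy_j\otimes\tilde\Sigma_rx_i=\Sigma_cy_j\otimes\Sigma_rx_i$ on every edge. It follows that $\tilde\Sigma_rx_i=g_i\Sigma_rx_i$ and $\tilde\Sigma_cy_j=h_j\Sigma_cy_j$ for constants with $g_ih_j=1$ on every edge. Since $G$ is connected, all $g_i$ equal one number and all $h_j$ equal its reciprocal. Hence $\tilde\Sigma=\Sigma$.

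\medskip
\emph{Part (b).} Complete $A$ and $B$ to invertible matrices $\bar A$ and $\bar B$, and set $\Sigma_r=\bar A\bar A'$ and $\Sigma_c=\bar B\bar B'$. Fix a connected component of $G$. Put $g_i=c$ and $h_j=1/c$ on its vertices, and let all other $g_i$ and $h_j$ equal one. Then $g_ih_j=1$ on every edge. Define
\[
\tilde\Sigma_r=\bar A\diag(g_i)\bar A',\qquad \tilde\Sigma_c=\bar B\diag(h_j)\bar B'.
\]
Add $1-g_ih_j$ to the variance of each white factor. For $c$ near one the variances stay positive, and the law of the data is unchanged. Since $G$ is disconnected, some pair $(i,j)$ has exactly one vertex in the chosen component. So $\tilde\Sigma\ne\Sigma$ whenever $c\ne1$. \qed

\subsection{Proof of Proposition~\ref{prop:var}}

Suppose that two rows of $(\lambda_{ij}^2)$ are proportional, and rescale them to be equal. Rotate these two rows of $F_t$ orthogonally and make the offsetting change in $A$. The result is a VAR($q$) with the same innovation covariance, so the model is not identified. The same applies to columns.

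For the converse, let $\tilde\theta$ be equivalent to $\theta$ and of the same order. Let $\eta_t$ be the innovation of $\chi_t$. Its covariance
\[
K=\sum_{i,j}\lambda_{ij}^2\,b_jb_j'\otimes a_ia_i'
\]
has the form \eqref{eq:M} for an array of white factors without ties.

We claim that the common components have the same law. If $\theta$ is not homoskedastic, this follows from Lemma~\ref{lem:vol}. Otherwise, take $\Sigma=I_{nk}$ and suppose that $\tilde\Sigma\ne\Sigma$. Define $W$, $Z$, $\hat N_c$ and $\hat N_r$ as in Step 1 of the proof of Proposition~\ref{prop:set}. The argument for \eqref{eq:cross} gives
\[
\Xi_h(y\otimes w)=\mathbf 1_{\{h=0\}}\,\hat N_cy\otimes w\qquad(w\in W,\ h\in\mathbb Z).
\]
Thus $(y\otimes w)'\chi_t$ is uncorrelated with the past of $\chi_t$, so it equals $(y\otimes w)'\eta_t$. Taking covariances with $\chi_t$ gives $K(y\otimes w)=\hat N_cy\otimes w$. Lemma~\ref{lem:white}, applied to $K$, shows that $\dim W=1$. In the same way $\dim Z=1$. The order is then $(n-1,k-1)$, which is excluded. So $\tilde\Sigma=\Sigma$ and the claim follows.

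In particular $\tilde K=K$. By Lemma~\ref{lem:rot}, the loadings agree after a relabeling. The factor processes then have the same law, which determines the VAR coefficients because the innovation covariance is nonsingular. The law of the volatility process is determined by Lemma~\ref{lem:vol}. \qed

\end{document}
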